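\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Special divisors and the dimension of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an existence theorem for special divisors on graphs whose large scale geometry has dimension $\alpha$. If the edge lengths are comparable and $d \leq g-1$, there is a divisor of degree $d$ and rank at least $r$, supported on the vertices, whenever $(r+1)^{1/\alpha}(g-d+r)$ is at most a constant times the genus. Up to the constant, the Brill--Noether inequality is the case $\alpha = 1$. For $\alpha > 1$, we deduce Baker's Brill--Noether existence conjecture for the corresponding finite graphs when $r$ and $g-d+r$ exceed a constant, and we find divisors of degree $g-1$ whose rank is at least a constant times $g^{\alpha/(\alpha+1)}$.
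\end{abstract}

\maketitle

\section{Introduction}

Every algebraic curve of genus $g$ has a divisor of degree $d$ and rank at least $r$ when
\begin{equation} \label{eq:BN}
(r+1)(g-d+r) \leq g.
\end{equation}
Baker transferred this theorem to metric graphs by specialization, and conjectured that it also holds on finite graphs \cite[Conjecture~3.9(1)]{Baker08}, with rank defined as in \cite{BN07}. The conjecture is not a formal consequence of the metric statement, because subdividing a graph can lower its gonality \cite{DSW22}. It is known in genus at most $5$ \cite{AR18}. Manjunath recently proved it up to a constant factor, in degrees at or near $g-1$, for several families of expanders \cite{Man26}.

A related problem is to understand how far the rank on a graph can exceed what algebraic geometry predicts. The inequality \eqref{eq:BN} is sharp on a generic chain of loops \cite{CDPR12}, but not on all graphs with generic edge lengths \cite{Jen16}. The tropical linear series of Jensen and Payne \cite{JP22} record some of the algebraic structure that the rank alone does not see.

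This paper addresses both problems for graphs that look, from far away, like a space of dimension $\alpha$. We construct special divisors directly, by potential theory on the graph, and find that \eqref{eq:BN} is the one-dimensional member of a family of inequalities.

\subsection{Graphs of dimension $\alpha$}

Let $G$ be a finite connected graph with vertex set $V$, possibly with loops and multiple edges, and let $n = |V|$. We write $B(x,\rho)$ for the set of vertices at combinatorial distance at most $\rho$ from $x$, and $\partial S$ for the set of edges with exactly one endpoint in $S$. For $u \colon V \to \mathbb{R}$ and an oriented edge $e$ from $x$ to $y$, we set $\nabla u(e) = u(y) - u(x)$.

\begin{definition} \label{Def:Dim}
Let $\alpha \geq 1$ be a real number and $A \geq 3$ an integer. We say that $G$ has \emph{dimension $\alpha$ with constant $A$} if every valence lies between $3$ and $A$, and the following hold for all $x \in V$ and $1 \leq \rho \leq n^{1/\alpha}$:
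\begin{enumerate}
\item \textup{(volume)} $A^{-1} \rho^\alpha \leq |B(x,\rho)| \leq A \rho^\alpha$;
\item \textup{(isoperimetry)} $|\partial S| \geq A^{-1} |S|^{1 - 1/\alpha}$ for all $S \subset V$ with $1 \leq |S| \leq n/2$;
\item \textup{(Poincar\'e)} for each $u \colon V \to \mathbb{R}$ there is a real number $t$ such that
\[
\sum_{y \in B(x,\rho)} |u(y) - t| \leq A \rho \sum_{e \subset B(x,A\rho)} |\nabla u(e)| .
\]
\end{enumerate}
\end{definition}

\noindent A chain of loops has dimension $1$, a honeycomb on the torus has dimension $2$, and the grid $(\mathbb{Z}/N)^k$ has dimension $k$, with constants independent of their size. See Section~\ref{Sec:Examples}.

\subsection{Existence of special divisors}

Our main result is the following.

\begin{theorem} \label{Thm:Main}
There is a constant $c = c(\alpha,A) > 0$ with the following property. Let $G$ be a graph of genus $g$ and dimension $\alpha$ with constant $A$, and let $\Gamma$ be a metric graph with model $G$ in which the ratio of any two edge lengths is at most $A$. If $r \geq 0$, $d \leq g-1$, and
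\begin{equation} \label{eq:Main}
(r+1)^{1/\alpha}\,(g-d+r) \leq c\, g,
\end{equation}
then $\Gamma$ has a divisor of degree $d$ and rank at least $r$ that is supported on the vertices of $G$.
\end{theorem}

\noindent Degrees above $g-1$ are covered by Riemann--Roch. The edge lengths may be linearly independent over $\mathbb{Q}$, so these divisors do not come from any coincidence among the lengths. Because they are supported on the vertices, they descend to finite graphs.

\begin{corollary} \label{Cor:Baker}
Suppose $\alpha > 1$. There is an integer $r_0 = r_0(\alpha,A)$ with the following property. Let $G'$ be a loopless graph obtained from a graph of dimension $\alpha$ with constant $A$ by subdividing each edge into between $k$ and $Ak$ parts, for some $k \geq 1$. Then Baker's conjecture holds on $G'$ for all $r$ and $d$ such that $r \geq r_0$ and $g-d+r > r_0$.
\end{corollary}

In degree $g-1$, the inequality \eqref{eq:BN} allows ranks up to $\sqrt{g} - 1$. In every dimension greater than one, this is exceeded by a power of $g$.

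\begin{corollary} \label{Cor:Half}
Every metric graph as in Theorem~\ref{Thm:Main} has a divisor of degree $g-1$ and rank at least $(cg)^{\alpha/(\alpha+1)} - 2$.
\end{corollary}

\noindent For the honeycomb, this gives an open subset of the moduli space of tropical curves on which ranks of order $g^{2/3}$ occur.

The proof has three steps. First, if a divisor has small rank, then the function carrying a suitable subdivisor to its reduced representative has few local maxima (Proposition~\ref{Prop:Criterion}). Next, we choose the divisor so that this function is the sum of many prescribed bumps and an error term. Finally, two elliptic estimates show that the error is too small to erase most of the bumps. The dimension enters because the error is mainly the potential of a current of total strength at most $g-d+r$, and such a current spreads out when $\alpha > 1$.

\begin{remark}
These results fall short of Baker's conjecture in general. They do not give the conjectured bound for small $r$, and in particular do not settle the gonality conjecture. They require comparable edge lengths, and we do not prove that the exponent in \eqref{eq:Main} is optimal when $\alpha > 1$.
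\end{remark}

\section{Divisors and Potentials}

This section translates the rank of a divisor into a statement about functions on $V$. Rescaling $\Gamma$ does not change ranks, so we assume from now on that every edge length $\ell(e)$ lies in $[1,A]$.

\subsection{Reduced Divisors}

We follow the conventions of \cite{JP22}. Thus $\PL(\Gamma)$ is the group of continuous piecewise-linear functions with integer slopes, and the coefficient of $\ddiv(f)$ at a point is minus the sum of the outgoing slopes of $f$. The canonical divisor is $K = \sum_x (\val(x) - 2)\, x$.

Fix a vertex $q$. A divisor $N$ is \emph{$q$-reduced} if it is effective away from $q$ and, for every nonempty closed connected subset $Y \subset \Gamma \smallsetminus \{q\}$, there is a point $y \in Y$ at which $N(y)$ is less than the number of tangent directions leaving $Y$. Every divisor is equivalent to a $q$-reduced divisor \cite{MZ08, Luo11}.

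Suppose $N$ is $q$-reduced, and refine $G$ to a loopless model whose vertex set contains $\supp(N)$. Dhar's burning algorithm \cite{Luo11} orders the vertices of this model, starting at $q$, so that each vertex $x \neq q$ is joined to earlier vertices by more than $N(x)$ edges. Orient each edge toward its later endpoint. If $N(q) < 0$, then
\begin{equation} \label{eq:Dhar}
N \leq \sum_x (\indeg(x) - 1)\, x,
\end{equation}
and the right hand side has degree $g-1$.

\subsection{Flows and the Laplacian}

A \emph{flow} is a real function $\xi$ on the oriented edges of $G$ that changes sign when the orientation is reversed. Let $\delta \xi(x)$ be the sum of $\xi$ over the oriented edges starting at $x$. For functions $u$ and $\psi$ on $V$, we define
\[
Lu = \delta(\nabla u/\ell), \qquad \cE(u,\psi) = \sum_e \frac{\nabla u(e)\, \nabla \psi(e)}{\ell(e)}, \qquad \cE(u) = \cE(u,u).
\]
Sums over edges use one orientation of each edge. Summation by parts gives
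\begin{equation} \label{eq:Parts}
\sum_x \psi(x)\, \delta \xi(x) = - \sum_e \xi(e)\, \nabla \psi(e), \qquad \sum_x \psi(x)\, Lu(x) = -\cE(u,\psi).
\end{equation}
The image of $L$ consists of all functions with sum zero.

We identify functions on $V$ with real divisors supported on $V$. Let $\pi$ be the linear projection from real divisors on $\Gamma$ to real divisors on $V$ that sends the point at distance $s$ from $x$, along an edge $e$ from $x$ to $y$, to
\[
\Big(1 - \frac{s}{\ell(e)}\Big) x + \frac{s}{\ell(e)}\, y.
\]
It preserves degree and effectivity. If $\omega$ is a flow on a refinement of $G$, and $\overline{\omega}(e)$ is its average over $e$ with respect to length, then integration by parts along each edge shows that
\begin{equation} \label{eq:Avg}
\pi(\delta \omega) = \delta \overline{\omega}.
\end{equation}
In particular, $\pi(\ddiv(f)) = -Lf$ for $f \in \PL(\Gamma)$.

\subsection{Rank and Local Maxima}

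For $U \subset V$, let $U^+$ be the set of vertices outside $U$ that are adjacent to $U$.

\begin{proposition} \label{Prop:Criterion}
Let $D$ be a divisor of degree $d$, supported on $V$ and effective away from $q$, whose rank is less than $r$. Then there are effective divisors $E$ and $E'$ on $\Gamma$ of degrees $r$ and $g-1-d+r$, a flow $\xi$ with $|\xi| \leq 1/2$, and a function $f \colon V \to \mathbb{R}$ such that:
\begin{enumerate}
\item $Lf = D - \frac12 K + \pi E' - \pi E + \delta \xi$;
\item if $U \subset V$ is nonempty and no closed edge meeting $U$ contains a point of $\supp(E) \cup \{q\}$, then $\max_U f \leq \max_{U^+} f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an effective divisor $E$ of degree $r$ such that $D-E$ is not equivalent to an effective divisor, and choose $f \in \PL(\Gamma)$ such that $N = D - E + \ddiv(f)$ is $q$-reduced. Then $N(q) < 0$. Let $E'$ be the difference between the two sides of \eqref{eq:Dhar}. It is effective, of degree $g-1-d+r$.

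Let $\omega$ be the flow that takes the value $1/2$ on each edge of the refinement, in the direction of the orientation. The right hand side of \eqref{eq:Dhar} is $\frac12 K - \delta \omega$, so
\[
D - E + E' + \ddiv(f) = \tfrac12 K - \delta \omega .
\]
Applying $\pi$ and using \eqref{eq:Avg}, we obtain (1) with $\xi = \overline{\omega}$.

For (2), let $\Omega$ be the union of $U$ and the open edges incident to $U$. This is an open subset of $\Gamma$ with boundary $U^+$. It does not contain $q$, and $D - E$ is effective on it. Suppose $\max_U f > \max_{U^+} f$, and let $Y$ be a connected component of the set where $f$ attains its maximum on $\overline{\Omega}$. Then $Y \subset \Omega$. At each point $y \in Y$, all outgoing slopes of $f$ are nonpositive, and those in directions leaving $Y$ are at most $-1$. Hence $N(y)$ is at least the number of directions leaving $Y$, which is impossible because $N$ is $q$-reduced.
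\end{proof}

We will also need to round real divisors.

\begin{lemma} \label{Lem:Round}
Let $P \colon V \to \mathbb{R}_{\geq 0}$ have integer sum. There is a flow $\xi$ with $|\xi| \leq 1$ such that $P + \delta \xi$ is an effective divisor with integer coefficients.
\end{lemma}

\begin{proof}
List the vertices $x_1, \ldots, x_n$ in depth-first order along a rooted spanning tree. Let $s_j = P(x_1) + \cdots + P(x_j)$, and define $D_0(x_j) = \lfloor s_j \rfloor - \lfloor s_{j-1} \rfloor$. Then $D_0$ is effective and has the same degree as $P$, so $D_0 - P = \delta \xi$ for a unique flow $\xi$ supported on the tree. Up to sign, the value of $\xi$ on a tree edge is the sum of $D_0 - P$ over the vertices below that edge. These vertices form an interval in the list, so the sum has absolute value at most $1$.
\end{proof}

\section{Examples} \label{Sec:Examples}

Before turning to the estimates, we give some families that satisfy Definition~\ref{Def:Dim}.

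\begin{example}
A chain of $g$ loops, with a $4$-valent vertex wherever two loops meet, has dimension $1$ with an absolute constant. Its edge lengths can be chosen in $[1,2]$ and generic in the sense of \cite{CDPR12}. There is then no divisor of degree $d$ and rank $r$ unless \eqref{eq:BN} holds. So for $\alpha = 1$, Theorem~\ref{Thm:Main} is optimal up to the value of $c$.
\end{example}

\begin{example} \label{Ex:Cayley}
For Cayley graphs of finite groups, condition (1) of Definition~\ref{Def:Dim} implies the other two, after enlarging $A$. We recall the standard arguments; see \cite{CSC93}.

By (1) and a packing argument along a geodesic, the diameter is $O(n^{1/\alpha})$. Given $S$ with $|S| \leq n/2$, there is therefore a ball about the identity, of radius $\rho = O(|S|^{1/\alpha})$, with at least $2|S|$ elements. By averaging, right multiplication by some element of this ball moves at least half of $S$ outside $S$. Writing this element as a word of length at most $\rho$ gives $|\partial S| \geq |S|/2\rho$, which is (2).

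For (3), fix a word of length at most $2\rho$ for each element of the ball of radius $2\rho$. Join each pair $y,z \in B(x,\rho)$ by the path from $y$ that spells the word for $y^{-1}z$. These paths stay in $B(x,3\rho)$, and each edge is used $O(\rho^{\alpha+1})$ times. Summing $|u(y) - u(z)|$ over all pairs and dividing by $|B(x,\rho)|$ gives (3), with $t$ the mean of $u$ on the ball.

In particular, for $k \geq 2$ and $N \geq 3$, the grid $(\mathbb{Z}/N)^k$ has dimension $k$, with a constant depending only on $k$.
\end{example}

\begin{example} \label{Ex:Honeycomb}
The honeycomb on the torus is the Cayley graph of $(\mathbb{Z}/N)^2 \rtimes \{\pm 1\}$ with respect to the three involutions $((0,0),-1)$, $((1,0),-1)$, and $((0,1),-1)$. It is trivalent of genus $g = N^2+1$, and has dimension $2$ by Example~\ref{Ex:Cayley}.

Give it edge lengths in $[1,2]$ that are linearly independent over $\mathbb{Q}$, and let $X$ be a curve of genus $g$ with this skeleton, over a valued extension of the trivially valued field $\mathbb{C}$. By Abhyankar's inequality, the moduli point of $X$ has transcendence degree $3g-3$ over $\mathbb{C}$, so $X$ is Brill--Noether general. Every divisor of degree $g-1$ on $X$ thus has rank less than $\sqrt{g}$. By Corollary~\ref{Cor:Half}, the skeleton has such a divisor of rank at least a constant times $g^{2/3}$.
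\end{example}

\section{Two Elliptic Estimates}

From now on, $G$ has dimension $\alpha$ with constant $A$. The letter $C$ denotes a positive constant that depends only on $\alpha$ and $A$, and may change from line to line. Both estimates in this section are discrete forms of classical results on elliptic equations with measurable coefficients. We prove them in the form that we need.

\subsection{The Gradient of a Potential}

The first is a gradient bound for measure data, in the spirit of \cite{BG89}. The argument with level sets follows Benjamini and Kozma \cite{BK05}.

\begin{proposition} \label{Prop:Gradient}
Suppose $Lu = \mu + \delta \xi$, where $|\xi| \leq 2$. Then
\[
\sum_e |\nabla u(e)| \leq C \Big( n^{1/\alpha} \sum_x |\mu(x)| + n \Big).
\]
\end{proposition}

\begin{proof}
Write $u = v + w$, where $Lv = \mu$ and $Lw = \delta \xi$. By \eqref{eq:Parts} and the Cauchy--Schwarz inequality,
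\[
\cE(w) \leq 2 \sum_e |\nabla w(e)| \leq C \sqrt{n\, \cE(w)}.
\]
Hence $\cE(w) \leq Cn$ and $\sum_e |\nabla w(e)| \leq Cn$.

By linearity, it remains to show that $\sum_e |\nabla v(e)| \leq C n^{1/\alpha}$ when $\mu$ is the difference of two vertices. List the vertices $x_1, \ldots, x_n$ so that the values $v_i = v(x_i)$ are nonincreasing, and let $S_i = \{x_1, \ldots, x_i\}$. Summing $Lv = \mu$ over $S_i$, and noting that all edges of $\partial S_i$ contribute with the same sign, we obtain
\begin{equation} \label{eq:Flux}
\sum_{e \in \partial S_i} |\nabla v(e)| \leq A .
\end{equation}

Fix $1 \leq j \leq n/2$, and let $J = \min\{2j, \lfloor n/2 \rfloor + 1\}$. For $j \leq i < J$, we have $p := |\partial S_i| \geq A^{-1} j^{1-1/\alpha}$. By \eqref{eq:Flux}, at least $p/2$ edges of $\partial S_i$ satisfy $|\nabla v| \leq 2A/p$. These edges have at least $p/2A$ distinct endpoints outside $S_i$, so
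\[
v_{i + \lceil p/2A \rceil} \geq v_i - 2A/p .
\]
Starting from $j$, at most $C j^{1/\alpha}$ such steps reach an index that is at least $J$. Therefore $v_j - v_J \leq C j^{2/\alpha - 1}$.

There are at most $Aj$ edges whose earlier endpoint has index in $[j,J)$. Those whose later endpoint has index at least $J$ lie in $\partial S_{J-1}$, and contribute at most $A$ to $\sum |\nabla v|$. For the others, integrating \eqref{eq:Flux} over the levels between $v_J$ and $v_j$ gives
\[
\sum |\nabla v(e)|^2 \leq A (v_j - v_J) \leq C j^{2/\alpha - 1}.
\]
By Cauchy--Schwarz, they contribute at most $C j^{1/\alpha}$.

Summing over $j = 1, 2, 4, \ldots$, we see that the edges whose earlier endpoint has index at most $n/2$ contribute at most $C n^{1/\alpha}$. The same argument for $-v$, with the list reversed, accounts for the remaining edges that are not loops.
\end{proof}

\subsection{From Averages to Maxima}

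The second estimate is De Giorgi's local boundedness theorem \cite{DG57}; see \cite{Del97} for elliptic regularity on graphs. We say that $u$ is a \emph{subsolution} on $B \subset V$ if there is a flow $\xi$ with $|\xi| \leq 2$ such that $Lu \geq \delta \xi$ at every vertex of $B$. This property is unchanged when a constant is added to $u$. We write $u_+ = \max\{u,0\}$.

\begin{lemma} \label{Lem:Growth}
Let $\theta = 2^{-\alpha-2}$. There is a constant $\varepsilon = \varepsilon(\alpha,A) > 0$ with the following property. Let $s$ be an integer with $1 \leq s \leq n^{1/\alpha}$, let $M \geq s$, and let $u$ be a subsolution on $B(y,2s)$. If $u \leq M$ on this ball, and $u$ is positive on at most $\varepsilon s^\alpha$ of its vertices, then $u(y) \leq \theta M$.
\end{lemma}

\begin{proof}
First, let $z \geq 0$ be supported on a nonempty set $S$ with $|S| \leq n/2$. Applying isoperimetry to the level sets of $z^2$ gives
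\[
A^{-1} |S|^{-1/\alpha} \sum_x z(x)^2 \leq \sum_e |\nabla (z^2)(e)| \leq C \Big( \cE(z) \sum_x z(x)^2 \Big)^{1/2},
\]
and hence
\begin{equation} \label{eq:FK}
\sum_x z(x)^2 \leq C |S|^{2/\alpha}\, \cE(z).
\end{equation}

Let $J = \lceil \log_2 s \rceil$. Define
\[
t_j = \lceil 2^{-j-1} s \rceil, \qquad s_0 = 2s, \qquad s_{j+1} = s_j - t_j, \qquad k_j = \theta M (1 - 2^{-j}).
\]
Note that $t_j \leq s \leq M$ and $s_J \geq 2s - (s + J) \geq 0$. For $0 \leq j \leq J$, let $S_j$ be the set of vertices of $B(y,s_j)$ at which $u > k_j$. We take $\varepsilon \leq 1/2$, so that $|S_j| \leq n/2$.

Fix $j < J$. Let $\eta$ be equal to $1$ on $B(y,s_{j+1})$, equal to $0$ at distance at least $s_j$ from $y$, and linear in the distance in between. Then $|\nabla \eta| \leq 1/t_j$, and every edge meeting the support of $\eta$ lies in $B(y,s_j)$. Set $w = (u - k_j)_+$ and $z = \eta w$. On an edge with endpoints $x$ and $x'$, we have
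\[
(\nabla z)^2 = \nabla w\, \nabla(\eta z) + w(x) w(x') (\nabla \eta)^2 \leq \nabla u\, \nabla (\eta z) + w(x) w(x') (\nabla \eta)^2 .
\]
Only the edges meeting $S_j$ contribute to any of these terms, and there are at most $A|S_j|$ of them. Since $u$ is a subsolution and $\eta z \geq 0$, equation \eqref{eq:Parts} gives
\[
\cE(u, \eta z) \leq 2 \sum_e |\nabla (\eta z)(e)| \leq C \sqrt{|S_j|\, \cE(z)} + C |S_j| M/t_j .
\]
Combining the last two displays, and using $M/t_j \geq 1$, we find
\[
\cE(z) \leq C |S_j| (M/t_j)^2 \leq C\, 4^j |S_j| M^2/s^2 .
\]

Now $z$ is supported on $S_j$, and $z \geq 2^{-j-1} \theta M$ on $S_{j+1}$. By \eqref{eq:FK}, the numbers $Y_j = |S_j|/s^\alpha$ therefore satisfy
\[
Y_{j+1} \leq C\, 16^j\, Y_j^{1 + 2/\alpha}.
\]
Choose $\varepsilon$ so that $C \varepsilon^{2/\alpha} \leq 4^{-\alpha}$ for this constant $C$. Since $Y_0 \leq \varepsilon$, induction gives $Y_j \leq \varepsilon\, 4^{-\alpha j}$. In particular, $|S_J| < 1$. Thus $y \notin S_J$, and $u(y) \leq k_J \leq \theta M$.
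\end{proof}

\begin{proposition} \label{Prop:Sup}
Let $\rho$ be an integer with $1 \leq \rho \leq n^{1/\alpha}$, let $H \geq \rho$, and let $u$ be a subsolution on $B(x,2\rho)$. If the sum of $u_+$ over this ball is at most $H \rho^\alpha$, then $u \leq CH$ on $B(x,\rho)$.
\end{proposition}

\begin{proof}
For $y \in B(x,2\rho)$, let $\tau(y) = 2\rho - \operatorname{dist}(x,y)$. Choose $y$ to maximize $u(y) \tau(y)^\alpha$. Since $\tau \geq \rho$ on $B(x,\rho)$, it suffices to show that this maximum is at most $C_0 H \rho^\alpha$, where $C_0 = 2 \cdot 8^\alpha/\varepsilon$. Suppose it is larger.

Because $u(y) \leq H \rho^\alpha$, we have $\tau(y) \geq 4$. Let $s = \lfloor \tau(y)/4 \rfloor$, so that $\tau(y)/8 \leq s \leq \rho$. The ball $B(y,2s)$ is contained in $B(x,2\rho)$, and $\tau \geq \tau(y)/2$ on it. By the choice of $y$, we have $u \leq M := 2^\alpha u(y)$ on this ball. Since $\tau(y) \leq 2\rho$, we also have $M \geq C_0 H \geq s$. The number of vertices of $B(y,2s)$ at which $u > u(y)/2$ is at most
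\[
\frac{2 H \rho^\alpha}{u(y)} \leq \frac{2\, \tau(y)^\alpha}{C_0} \leq \varepsilon s^\alpha .
\]
Lemma~\ref{Lem:Growth}, applied to $u - u(y)/2$, now gives $u(y)/2 \leq \theta M = u(y)/4$. This is a contradiction, because $u(y) > 0$.
\end{proof}

\section{Construction of Special Divisors}

In this section, we prove Theorem~\ref{Thm:Main} and its corollaries. We write
\[
a = r+1, \qquad b = g-d+r.
\]
The hypotheses say that $1 \leq a \leq b$ and $a^{1/\alpha} b \leq cg$. Note that $g \leq An$.

\subsection{The Divisor}

Let $c_1 = (12A)^{-1} (3A)^{-1/\alpha}$, and set
\[
m = \lfloor c_1 (n/a)^{1/\alpha} \rfloor, \qquad R = 4Am.
\]
Since $a \leq cAn$, we can make $m$ as large as we wish by taking $c$ small. In particular, we assume $m \geq 2$. We also have $b\, n^{1/\alpha - 1} \leq cA (n/a)^{1/\alpha} \leq 2cAm/c_1$. So, given any $\kappa > 0$, we may choose $c$ so that
\begin{equation} \label{eq:Small}
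b\, n^{1/\alpha - 1} + 1 \leq \kappa m .
\end{equation}
The value of $\kappa$, depending only on $\alpha$ and $A$, will be fixed at the end of the proof.

Choose a maximal set of vertices $x_1, \ldots, x_N$ at pairwise distance greater than $3R$. The balls $B(x_i,3R)$ cover $V$, and $3R \leq n^{1/\alpha}$. The volume bound therefore gives
\begin{equation} \label{eq:Count}
N \geq \frac{n}{A (12Am)^\alpha} \geq 3a .
\end{equation}

Let $U_i = B(x_i,m)$, and let $F_i$ be the solution of the Dirichlet problem
\[
LF_i = -\tfrac12 \ \text{ on } U_i, \qquad F_i = 0 \ \text{ outside } U_i .
\]
By the maximum principle, $F_i \geq 0$. It follows that $LF_i \geq 0$ outside $U_i$.

\begin{lemma} \label{Lem:Bump}
There is a constant $c_2 = c_2(\alpha,A) > 0$ such that the mean of $F_i$ on $U_i$ is at least $c_2 m^2$.
\end{lemma}

\begin{proof}
Let $\psi(y) = (m - \operatorname{dist}(x_i,y))_+$. By \eqref{eq:Parts}, we have $\cE(F_i,\psi) = \frac12 \sum \psi$ and $\cE(F_i) = \frac12 \sum F_i$. The volume bounds give $\sum \psi \geq m^{\alpha+1}/C$ and $\cE(\psi) \leq C m^\alpha$. By Cauchy--Schwarz,
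\[
\sum F_i \geq \frac{(\sum \psi)^2}{2\, \cE(\psi)} \geq \frac{m^{\alpha+2}}{C}.
\]
The result follows, since $|U_i| \leq A m^\alpha$.
\end{proof}

Let $F = F_1 + \cdots + F_N$. Every vertex has valence at least $3$, so the real divisor $\frac12 K + LF$ is effective. Its degree is $g-1$. By Lemma~\ref{Lem:Round}, there is a flow $\xi_0$ with $|\xi_0| \leq 1$ such that
\[
D_0 = \tfrac12 K + LF + \delta \xi_0
\]
is an effective divisor with integer coefficients. Choose any vertex $q$, and define
\[
D = D_0 - (b-a)\, q .
\]
This divisor is supported on $V$, is effective away from $q$, and has degree $g - 1 - b + a = d$.

\subsection{Its Rank}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Suppose that $D$ has rank less than $r$, and let $E$, $E'$, $\xi$, and $f$ be as in Proposition~\ref{Prop:Criterion}. The function $u = f - F$ satisfies
\begin{equation} \label{eq:Error}
Lu = \mu + \delta(\xi + \xi_0), \qquad \text{where } \ \mu = \pi E' - \pi E - (b-a)\, q .
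\end{equation}
Here $|\xi + \xi_0| \leq 2$, and $\sum |\mu| \leq (b-1) + (a-1) + (b-a) \leq 2b$. By Proposition~\ref{Prop:Gradient} and \eqref{eq:Small},
\[
\sum_e |\nabla u(e)| \leq C \kappa m n .
\]
The balls $B(x_i,R)$ are disjoint. Using the first inequality in \eqref{eq:Count}, we see that at least $N/2$ indices $i$ satisfy
\begin{equation} \label{eq:Good}
\sum_{e \subset B(x_i,R)} |\nabla u(e)| \leq C \kappa\, m^{\alpha+1} .
\end{equation}

The set $\supp(E) \cup \{q\}$ has at most $a$ points. Each of them lies on a closed edge meeting $B(x_i,4m)$ for at most one index $i$. Since $N/2 > a$, we can fix an index $i$ that satisfies \eqref{eq:Good} and for which there is no such point. Then $\mu \geq 0$ on $B(x_i,4m)$, so $u$ is a subsolution on this ball, by \eqref{eq:Error}.

By \eqref{eq:Good} and the Poincar\'e inequality, there is a real number $t$ such that
\begin{equation} \label{eq:Close}
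\sum_{y \in B(x_i,4m)} |u(y) - t| \leq C \kappa\, m^{\alpha+2} .
\end{equation}
Since $\kappa m \geq 1$, we may apply Proposition~\ref{Prop:Sup} to $u - t$, with $\rho = 2m$ and $H$ a constant multiple of $\kappa m^2$. It shows that $u \leq t + C \kappa m^2$ on $B(x_i,2m)$. This ball contains $U_i^+$, and $F$ vanishes on $U_i^+$. Therefore
\[
\max_{U_i^+} f \leq t + C \kappa m^2 .
\]
On the other hand, by \eqref{eq:Close} and the lower bound on volume, the mean of $u$ on $U_i$ is at least $t - C \kappa m^2$. By Lemma~\ref{Lem:Bump},
\[
\max_{U_i} f \geq t + c_2 m^2 - C \kappa m^2 .
\]
The constants $C$ and $c_2$ do not depend on $\kappa$. If $\kappa$ is small enough, then $\max_{U_i} f > \max_{U_i^+} f$, which contradicts Proposition~\ref{Prop:Criterion}(2). Hence $D$ has rank at least $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Baker}]
Let $\Gamma$ be the metric graph obtained from $G'$ by giving each edge length $1$. A divisor supported on the vertices of $G'$ has the same rank on $G'$ as on $\Gamma$ \cite{HKN13, Luo11}. Choose $r_0$ so that $r_0^{1 - 1/\alpha} \geq 1/c$, and suppose that $ab \leq g$ and $a, b > r_0$.

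If $a \leq b$, then
\[
a^{1/\alpha} b \leq \frac{g}{a^{1-1/\alpha}} \leq cg,
\]
and Theorem~\ref{Thm:Main} provides a divisor on $G'$ of degree $d$ and rank at least $r$. If $a > b$, the same argument with $a$ and $b$ exchanged provides a divisor $D'$ of degree $2g-2-d$ and rank at least $b-1$. By Riemann--Roch, $K - D'$ has degree $d$ and rank at least $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Half}]
Let $a = \lfloor (cg)^{\alpha/(\alpha+1)} \rfloor$. If $a = 0$, there is nothing to prove. Otherwise, apply Theorem~\ref{Thm:Main} with $d = g-1$ and $r = a-1$.
\end{proof}

\section{Open Questions}

Theorem~\ref{Thm:Main} is an existence statement. In dimension $1$, the matching nonexistence statement is the main result of \cite{CDPR12}.

\begin{question}
On the grid $(\mathbb{Z}/N)^k$ with generic edge lengths in $[1,2]$, does every divisor of degree $d \leq g-1$ and rank $r \geq 0$ satisfy $(r+1)^{1/k}(g-d+r) = O(g)$?
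\end{question}

Proposition~\ref{Prop:Criterion} holds for arbitrary edge lengths, but the elliptic estimates do not.

\begin{question}
Does Corollary~\ref{Cor:Baker} hold for all subdivisions of a graph of dimension $\alpha > 1$?
\end{question}

Finally, Example~\ref{Ex:Honeycomb} shows that the Baker--Norine rank can exceed the algebraic rank by a power of the genus. It is natural to ask on which side of this gap tropical linear series fall.

\begin{question}
What is the largest rank of a tropical linear series of degree $g-1$, in the sense of \cite{JP22}, on a honeycomb with generic edge lengths in $[1,2]$? Is it $O(\sqrt{g})$?
\end{question}

\end{document}
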